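\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Corona theorem in subdiagonal algebras]{A short proof of the operator-theoretic Corona theorem for type 1 subdiagonal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathfrak A$ be a type 1 subdiagonal algebra of a $\sigma$-finite von Neumann algebra and let $A_1,\dots,A_N\in\mathfrak A$. Ji proved that $\sum_kB_kA_k=I$ is solvable in $\mathfrak A$ when the right Toeplitz operators satisfy $\sum_kt_{A_k}t_{A_k}^*\geq\varepsilon^2I$. We deduce this from one application of the Hahn--Banach theorem and the factorization of invertible operators, which we prove directly from the definition of type 1. The argument gives the optimal estimate $\sum_kB_kB_k^*\leq\varepsilon^{-2}I$, and it works in every subdiagonal algebra with the universal factorization property.
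\end{abstract}

\maketitle

\section{Introduction}

Carleson's Corona theorem (\cite{car}) describes the functions $f_1,\dots,f_N\in H^\infty(\mathbb T)$ for which $\sum_kg_kf_k=1$ can be solved in $H^\infty(\mathbb T)$. Its operator-theoretic variant replaces the pointwise hypothesis by the inequality $\sum_kT_{f_k}T_{f_k}^*\geq\varepsilon^2I$ for Toeplitz operators. Arveson obtained this variant from an interpolation theorem for nest algebras (\cite[Theorem 6.3]{arv2}; see also Schubert \cite{sch}).

Ji recently extended it to type 1 subdiagonal algebras $\mathfrak A$ (\cite[Theorem 5.3]{ji4}). If $A_1,\dots,A_N\in\mathfrak A$ and $\varepsilon>0$ satisfy
\begin{equation}\label{cond}
\sum_{k=1}^N\|t_{A_k}^*x\|^2\geq\varepsilon^2\|x\|^2,\qquad\forall x\in H^2,
\end{equation}
then $\sum_kB_kA_k=I$ for some $B_k\in\mathfrak A$. His estimate is $\|B_k\|\leq4N\alpha\varepsilon^{-3}$, where $\alpha=\max_k\|A_k\|$ is normalized to be at most $1$ (see Remark \ref{constant}). The proof follows Arveson's route. A distance formula gives an interpolation theorem for nest subalgebras. The algebra $\mathfrak A$ is then described by a periodic flow and split into four central summands. Three of these are nest subalgebras, and the fourth is reduced to a nest subalgebra by an expectation built from a Banach limit.

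None of these steps is needed for the Corona theorem. Condition (\ref{cond}) solves the equation in $H^2$. Factorization shows that for each weight some solution has small weighted norm, and convexity produces one solution which is small for all weights at once. Such a solution is bounded, with the optimal bound $\varepsilon^{-1}$.

This strategy comes from function theory. Amar \cite{ama} and Trent and Wick \cite{tw} obtained bounded solutions on the ball and the polydisc from weighted $H^2$ solutions by a minimax argument, and \cite[Theorem 2]{tw} removes weights given by outer functions. See also \cite{ds} and, for logmodular function algebras, \cite[Section 7]{dou}. Our contribution is to carry out the argument in the predual of a von Neumann algebra, where the commutation theorem takes the place of reproducing kernels. We now fix the notation.

Throughout, $\mathcal M$ is a $\sigma$-finite von Neumann algebra and $\Phi$ is a faithful normal conditional expectation onto a von Neumann subalgebra $\mathfrak D$. A $\sigma$-weakly closed unital subalgebra $\mathfrak A$ is \emph{subdiagonal} (\cite{arv1}) if $\mathfrak A\cap\mathfrak A^*=\mathfrak D$, the map $\Phi$ is multiplicative on $\mathfrak A$, and $\mathfrak A+\mathfrak A^*$ is $\sigma$-weakly dense in $\mathcal M$. Write $\mathfrak A_0=\mathfrak A\cap\ker\Phi$. The \emph{universal factorization property} means that for each invertible $S\in\mathcal M$ there is a unitary $U\in\mathcal M$ with $U^*S,\,S^{-1}U\in\mathfrak A$. We always take $\mathfrak A$ to be maximal subdiagonal. This is part of the definition of type 1, and it is known to follow from universal factorization (cf. \cite[Section 2]{ji4}).

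Fix a faithful normal state $\varphi$ with $\varphi\circ\Phi=\varphi$. Let $L^2(\mathcal M)$ be the Haagerup space, with $\langle x,y\rangle=\operatorname{tr}(y^*x)$, and let $\Omega\in L^2(\mathcal M)$ be the square root of the density of $\varphi$ (cf. \cite{ter}). The algebras $L(\mathcal M)$ and $R(\mathcal M)$ of left and right multiplications are commutants of each other. The vector $\Omega$ is cyclic and separating for both, and $\langle X\Omega,\Omega\rangle=\langle\Omega X,\Omega\rangle=\varphi(X)$. With $[\,\cdot\,]$ denoting closed linear span, put $L^2(\mathfrak D)=[\Omega\mathfrak D]$. The Hardy spaces have the following standard properties (cf. \cite{js,ji1,ji2}):
\begin{gather}
H^2=[\mathfrak A\Omega]=[\Omega\mathfrak A],\qquad H_0^2=[\mathfrak A_0\Omega]=[\Omega\mathfrak A_0],\label{h1}\\
H^2=L^2(\mathfrak D)\oplus H_0^2,\qquad L^2(\mathcal M)=H^2\oplus(H_0^2)^*,\label{h2}\\
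X\in\mathfrak A\iff X\Omega\in H^2\iff\Omega X\in H^2,\qquad\forall X\in\mathcal M.\label{h3}
\end{gather}
The first equivalence in (\ref{h3}) restates $\mathfrak A=\{X\in\mathcal M:XH^2\subseteq H^2\}$ (\cite[Theorem 2.2]{js}). The second holds because both sides say that $\operatorname{tr}(A\Omega X\Omega)=0$ for all $A\in\mathfrak A_0$. No other results on subdiagonal algebras enter our proof of Ji's Corona theorem.

We write $P_0$ and $P_1$ for the projections onto $H^2$ and $H_0^2$. The Toeplitz operators on $H^2$ are $T_Ax=P_0(Ax)$ and $t_Ax=P_0(xA)$. A closed subspace $\mathfrak M$ is \emph{right invariant} if $\mathfrak M\mathfrak A\subseteq\mathfrak M$. The algebra $\mathfrak A$ is of \emph{type 1} (\cite[Definition 2.1]{ji3}) if every right invariant $\mathfrak M\subseteq H^2$ is generated by its wandering subspace, that is,
\begin{equation}\label{type}
\mathfrak M=\big[(\mathfrak M\ominus[\mathfrak M\mathfrak A_0])\,\mathfrak A\big].
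\end{equation}

In Section 2, we solve the interpolation problem under universal factorization. In Section 3, we verify that property for type 1 algebras and obtain the Corona theorem.

\section{Interpolation under the universal factorization property}

For $x=(x_1,\dots,x_N)$ in the Hilbert space $L^2(\mathcal M)^N$ and $X\in\mathcal M$, put
$$Xx=(Xx_1,\dots,Xx_N),\qquad\omega_x(X)=\langle Xx,x\rangle.$$
Thus $\omega_x$ is a positive normal functional. The next lemma plays the role of the minimax argument in \cite{ama,tw}.

\begin{lemma}\label{select}
Let $\mathcal S\subseteq L^2(\mathcal M)^N$ be closed and convex and let $\gamma>0$. Suppose that for every positive invertible $Z\in\mathcal M$ there is an $x\in\mathcal S$ with $\omega_x(Z)\leq\gamma\varphi(Z)$. Then there are $B_1,\dots,B_N\in\mathcal M$ such that
$$(\Omega B_1,\dots,\Omega B_N)\in\mathcal S\qquad\text{and}\qquad\sum_{k=1}^NB_kB_k^*\leq\gamma I.$$
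\end{lemma}

\begin{proof}
Put $\mathcal K=\{\psi\in\mathcal M_*^+:\psi\geq\omega_x\text{ for some }x\in\mathcal S\}$. This set is nonempty. It is convex, since $x\mapsto\omega_x(Z)=\|Z^{1/2}x\|^2$ is convex for each $Z\geq0$.

We claim that $\gamma\varphi$ is in the norm closure of $\mathcal K$. Otherwise the Hahn--Banach theorem gives a self-adjoint $Z\in\mathcal M$ with $\gamma\varphi(Z)<\inf_{\psi\in\mathcal K}\psi(Z)$. Since $\mathcal K+\mathcal M_*^+\subseteq\mathcal K$, the infimum can be finite only if $Z\geq0$. For small $\delta>0$ we then have
$$\gamma\varphi(Z+\delta I)<\inf_{\psi\in\mathcal K}\psi(Z)\leq\omega_x(Z+\delta I),\qquad\forall x\in\mathcal S,$$
contrary to the hypothesis.

Hence there are $x^{(n)}\in\mathcal S$ and $\psi_n\geq\omega_{x^{(n)}}$ with $\psi_n\to\gamma\varphi$. As $\|x^{(n)}\|^2\leq\psi_n(I)$, we may assume that $x^{(n)}$ converges weakly. Its limit $x$ lies in $\mathcal S$, and
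$$\sum_{k=1}^N\|Xx_k\|^2\leq\liminf_n\|Xx^{(n)}\|^2\leq\lim_n\psi_n(X^*X)=\gamma\|X\Omega\|^2,\qquad\forall X\in\mathcal M.$$
So each map $X\Omega\mapsto Xx_k$ extends to a bounded operator commuting with $L(\mathcal M)$, which must be right multiplication by some $B_k\in\mathcal M$. Then $x_k=\Omega B_k$, and $\sum_k\|yB_k\|^2\leq\gamma\|y\|^2$ for all $y\in L^2(\mathcal M)$. The last inequality says that $\sum_kB_kB_k^*\leq\gamma I$.
\end{proof}

\begin{theorem}\label{interp}
Suppose that $\mathfrak A$ has the universal factorization property. Let $A_1,\dots,A_N\in\mathfrak A$ and $\varepsilon>0$. Then \eqref{cond} holds if and only if there are $B_1,\dots,B_N\in\mathfrak A$ such that
\begin{equation}\label{sol}
\sum_{k=1}^NB_kA_k=I\qquad\text{and}\qquad\sum_{k=1}^NB_kB_k^*\leq\varepsilon^{-2}I.
\end{equation}
\end{theorem}

\begin{proof}
Define $T:(H^2)^N\to H^2$ by $Tx=\sum_kx_kA_k$. Then (\ref{cond}) says that $TT^*\geq\varepsilon^2I$. Assume this. The operator $G=T^*(TT^*)^{-1}$ is a right inverse of $T$, and $\|G\|^2=\|(TT^*)^{-1}\|\leq\varepsilon^{-2}$. Consider the closed convex set
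$$\mathcal S=\{x\in(H^2)^N:Tx=\Omega\}.$$

Let $Z\in\mathcal M$ be positive and invertible. Factoring $Z^{1/2}$, we get $Z=C^*C$ with $C,C^{-1}\in\mathfrak A$. Since $T$ commutes with left multiplication by $\mathfrak A$, the vector $x=C^{-1}G(C\Omega)$ lies in $\mathcal S$, and
$$\omega_x(Z)=\|G(C\Omega)\|^2\leq\varepsilon^{-2}\|C\Omega\|^2=\varepsilon^{-2}\varphi(Z).$$
Lemma \ref{select} now gives $B_k\in\mathcal M$ with
$$\Omega B_k\in H^2,\qquad\Omega\sum_{k=1}^NB_kA_k=\Omega,\qquad\sum_{k=1}^NB_kB_k^*\leq\varepsilon^{-2}I.$$
By (\ref{h3}), $B_k\in\mathfrak A$. Since $\Omega$ is separating, (\ref{sol}) follows.

Conversely, if (\ref{sol}) holds, then $Gy=(yB_1,\dots,yB_N)$ defines a right inverse of $T$ of norm at most $\varepsilon^{-1}$. Thus $\|x\|=\|G^*T^*x\|\leq\varepsilon^{-1}\|T^*x\|$ for all $x\in H^2$.
\end{proof}

Theorem \ref{interp} also gives the interpolation theorem \cite[Theorem 2.3]{ji4}, with the optimal bound and, when $P=P_1$, with one hypothesis fewer. We record this for comparison only; it is not used in Section 3.

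\begin{corollary}\label{compare}
Suppose that $\mathfrak A$ has the universal factorization property, and that $A_1,\dots,A_N\in\mathfrak A$, $\varepsilon>0$ and $P\in\{P_0,P_1\}$ satisfy
\begin{equation}\label{pcond}
\sum_{k=1}^N\|(I-P)A_ky\|^2\geq\varepsilon^2\|y\|^2,\qquad\forall y\in(I-P)L^2(\mathcal M).
\end{equation}
If $P=P_0$, assume also that $\sum_kA_k^*A_k\geq\varepsilon^2I$. Then \eqref{sol} has a solution in $\mathfrak A$.
\end{corollary}

\begin{proof}
The range of $I-P_1$ is $(H^2)^*$, and $((I-P_1)A_kx^*)^*=t_{A_k}^*x$ for $x\in H^2$. So for $P=P_1$, condition (\ref{pcond}) is (\ref{cond}), and Theorem \ref{interp} applies.

Let $P=P_0$. For $0<\delta<\varepsilon$, write $(\sum_kA_k^*A_k-\delta^2I)^{-1}=C^*C$ with $C,C^{-1}\in\mathfrak A$. Let $Q\in\{P_0,P_1\}$. Then $z\mapsto y=C^*z$ is a bijection of $(I-Q)L^2(\mathcal M)$, and
$$\sum_{k=1}^N\|(I-Q)A_ky\|^2-\delta^2\|y\|^2=\|z\|^2-\sum_{k=1}^N\|QA_kC^*z\|^2.$$
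Let $Y\in\mathcal M\otimes M_N$ have first row $(CA_1^*,\dots,CA_N^*)$ and all other rows zero. By the identity above, (\ref{pcond}) holds for the pair $(Q,\delta)$ exactly when $\|(I-Q)YQ\|\leq1$, where $Q$ acts entrywise.

Prunaru's formula \cite[Theorem 4.3]{pru} states that $\operatorname{dist}(X,\mathfrak A)=\|(I-P_0)XP_0\|$ for every maximal subdiagonal algebra $\mathfrak A\subseteq\mathcal M$ and every $X\in\mathcal M$. Applied to $Y$ and $\mathfrak A\otimes M_N$, and then to their adjoints, it gives $\|(I-Q)YQ\|=\operatorname{dist}(Y,\mathfrak A\otimes M_N)$ for both choices of $Q$. Hence (\ref{pcond}) passes from $(P_0,\delta)$ to $(P_1,\delta)$. Letting $\delta\to\varepsilon$, we are back in the first case.
\end{proof}

\section{The Corona theorem for type 1 subdiagonal algebras}

The following proposition is known: Ji \cite[Section 2]{ji3} derived it from a theorem of Ji and Saito \cite[Theorem 3.8]{js}. So that the whole argument is on the page, we give a direct proof. It combines Arveson's wandering vector construction (\cite{arv1}) with the idea of \cite{js} that the obstruction to factorization is an idempotent.

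\begin{proposition}\label{factor}
Every type 1 subdiagonal algebra has the universal factorization property.
\end{proposition}

\begin{proof}
Let $S\in\mathcal M$ be invertible and put $W=SH^2\ominus SH_0^2$. The closed subspaces $SH^2$ and $SH_0^2$ are invariant under the $*$-algebra $R(\mathfrak D)$, so the projection $P_W$ onto $W$ commutes with $R(\mathfrak D)$. By (\ref{h2}), the map $\xi\mapsto P_W(S\xi)$ is a bounded bijection of $L^2(\mathfrak D)$ onto $W$. It intertwines the right actions of $\mathfrak D$, and hence so does the unitary $V:L^2(\mathfrak D)\to W$ in its polar decomposition.

Put $w=V\Omega$. Then $\langle wX,w\rangle=\langle\Omega X,\Omega\rangle$ for $X\in\mathfrak D$. For $X\in\mathfrak A_0$ both sides vanish, as $wX\in SH_0^2$ and $\varphi(X)=0$. These two positive normal functionals therefore agree on $\mathfrak A+\mathfrak A^*$, and so on $\mathcal M$. It follows that $\Omega X\mapsto wX$ extends to an isometry of $L^2(\mathcal M)$ commuting with $R(\mathcal M)$. Thus there is a $U\in\mathcal M$ with
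$$U^*U=I,\qquad U\Omega=w,\qquad UL^2(\mathfrak D)=[w\mathfrak D]=W.$$

Let $B=S^{-1}U$ and $C=U^*S$. We have $B\Omega=S^{-1}w\in H^2$. Also $C\Omega\in H^2$ by (\ref{h1}) and (\ref{h2}), because
$$\langle C\Omega,\Omega A^*\rangle=\langle S\Omega A,w\rangle=0,\qquad\forall A\in\mathfrak A_0.$$
Hence $B,C\in\mathfrak A$ by (\ref{h3}).

It remains to see that $U$ is unitary. The operator
$$E=I-BC=S^{-1}(I-UU^*)S$$
is an idempotent in $\mathfrak A$ with $EB=0$. So $\mathfrak M=EH^2$ is a closed right invariant subspace of $H^2$. From $SH^2=UL^2(\mathfrak D)\oplus SH_0^2$ we get $H^2=BL^2(\mathfrak D)+H_0^2$, whence
$$\mathfrak M=EH_0^2\subseteq[E\Omega\mathfrak A_0]\subseteq[\mathfrak M\mathfrak A_0].$$
By (\ref{type}), $\mathfrak M=\{0\}$. Thus $E\Omega=0$, so that $E=0$ and $UU^*=I$.
\end{proof}

We arrive at \cite[Theorem 5.3]{ji4} in its sharp form.

\begin{theorem}\label{main}
Suppose that $\mathfrak A$ is a type 1 subdiagonal algebra, $A_1,\dots,A_N\in\mathfrak A$ and $\varepsilon>0$. Then
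$$\sum_{k=1}^N\|t_{A_k}^*x\|^2\geq\varepsilon^2\|x\|^2,\qquad\forall x\in H^2,$$
if and only if there are $B_1,\dots,B_N\in\mathfrak A$ with
$$\sum_{k=1}^NB_kA_k=I\qquad\text{and}\qquad\sum_{k=1}^NB_kB_k^*\leq\varepsilon^{-2}I.$$
In this case $\|B_k\|\leq\varepsilon^{-1}\leq N\alpha^2\varepsilon^{-3}$ for each $k$, where $\alpha=\max_k\|A_k\|$.
\end{theorem}

\begin{proof}
The equivalence follows from Proposition \ref{factor} and Theorem \ref{interp}. For the last inequality, note that $\|t_{A_k}\|\leq\alpha$, so (\ref{cond}) forces $\varepsilon^2\leq N\alpha^2$.
\end{proof}

\begin{remark}\label{constant}
The bound $4N\alpha\varepsilon^{-3}$ in \cite{ji4} is derived under the normalization $\alpha\leq1$, $\varepsilon<1$, made at the start of the proof of Theorem 2.3 there. Since $\varepsilon^2\leq N\alpha^2$, either of these two conditions gives $\varepsilon^{-1}\leq N\alpha\varepsilon^{-3}$, so Theorem \ref{main} contains that bound. The statements in \cite{ji4} do not repeat the normalization, but some restriction is necessary. For $N=1$, $A_1=5I$ and $\varepsilon=5$, the only solution has norm $1/5$, while $4N\alpha\varepsilon^{-3}=4/25$. Rescaling the normalized estimate to arbitrary $\alpha$ gives $4N\alpha^2\varepsilon^{-3}$, which Theorem \ref{main} contains as well.
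\end{remark}

\begin{remark}
The left-handed version \cite[Remark 5.4]{ji4} follows by taking adjoints. A unitary which factors $(S^*)^{-1}$ in $\mathfrak A$ also factors $S$ in $\mathfrak A^*$, so Theorem \ref{interp} applies to $\mathfrak A^*$, whose Hardy space is $(H^2)^*$. Consequently, $\sum_kT_{A_k}T_{A_k}^*\geq\varepsilon^2I$ holds exactly when there are $B_k\in\mathfrak A$ with $\sum_kA_kB_k=I$ and $\sum_kB_k^*B_k\leq\varepsilon^{-2}I$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ama} E. Amar, \emph{On the Toeplitz corona problem}, Publ. Mat. \textbf{47} (2003), 489--496.

\bibitem{arv1} W. B. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. \textbf{89} (1967), 578--642.

\bibitem{arv2} W. B. Arveson, \emph{Interpolation problems in nest algebras}, J. Funct. Anal. \textbf{20} (1975), 208--233.

\bibitem{car} L. Carleson, \emph{Interpolations by bounded analytic functions and the corona problem}, Ann. of Math. \textbf{76} (1962), 547--559.

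\bibitem{dou} R. G. Douglas, \emph{Connections of the corona problem with operator theory and complex geometry}, arXiv:1212.0455.

\bibitem{ds} R. G. Douglas and J. Sarkar, \emph{Some remarks on the Toeplitz corona problem}, arXiv:0905.1659.

\bibitem{ji1} G. Ji, \emph{A noncommutative version of $H^p$ and characterizations of subdiagonal algebras}, Integral Equations Operator Theory \textbf{72} (2012), 131--149.

\bibitem{ji2} G. Ji, \emph{Analytic Toeplitz algebras and the Hilbert transform associated with a subdiagonal algebra}, Sci. China Math. \textbf{57} (2014), 579--588.

\bibitem{ji3} G. Ji, \emph{Subdiagonal algebras with Beurling type invariant subspaces}, J. Math. Anal. Appl. \textbf{480} (2019); arXiv:1904.01746.

\bibitem{ji4} G. Ji, \emph{Interpolation problems in subdiagonal algebras}, arXiv:2512.12330.

\bibitem{js} G. Ji and K.-S. Saito, \emph{Factorization in subdiagonal algebras}, J. Funct. Anal. \textbf{159} (1998), 191--202.

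\bibitem{pru} B. Prunaru, \emph{Toeplitz and Hankel operators associated with subdiagonal algebras}, Proc. Amer. Math. Soc. \textbf{139} (2011), 1387--1396.

\bibitem{sch} C. F. Schubert, \emph{The corona theorem as an operator theorem}, Proc. Amer. Math. Soc. \textbf{69} (1978), 73--76.

\bibitem{ter} M. Terp, \emph{$L^p$ spaces associated with von Neumann algebras}, Notes, Copenhagen University, 1981.

\bibitem{tw} T. T. Trent and B. D. Wick, \emph{Toeplitz corona theorems for the polydisk and the unit ball}, Complex Anal. Oper. Theory \textbf{3} (2009), 729--738; arXiv:0806.3428.

\end{thebibliography}

\end{document}
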